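# Improved Lower Bounds on Partial Lifetimes for Two-Photon and Three-Lepton Nucleon Decay Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on partial lifetimes for nonhadronic nucleon decays caused by the dimension-six, electroweak-invariant, baryon-number-violating operators with first-generation quarks. The operator coefficients are arbitrary, and amplitudes are evaluated at tree level in the chiral Lagrangian. We calculate the two-photon decays in closed form. With stated kinematic cuts, we find $\tau/B\gtrsim1.4\times10^{39}$ yr for $p\to e^+\gamma\gamma$, $8\times10^{38}$ yr for $p\to\mu^+\gamma\gamma$, and $6\times10^{37}$ yr for $n\to\bar\nu\gamma\gamma$. These exceed the existing estimates by factors of about 30 to 70. We also obtain closed-form rates for the weak three-lepton decays, including weak magnetism and $W$–$Z$ interference. For eight three-lepton channels, our bounds are 4 to 20 times stronger than the best previous ones.

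## I. INTRODUCTION

Grand unified theories predict that protons and bound neutrons decay. Experiments have found no such decays and have set particularly strong limits on two-body modes containing a meson. Since a common set of operators produces many final states, these limits also constrain other modes.

Girmohanta and Shrock [1] used this idea to bound the radiative and three-lepton modes. They estimated ratios of rates from powers of couplings and phase-space volumes. Several of their estimates have since been superseded. The single-photon modes were calculated by Fajfer and Sadl [2], following earlier work [3]. The three-lepton modes were calculated numerically at tree level by Chen, Liao, Ma, and Wang [4], who bounded them operator by operator without imposing $SU(2)_L$ invariance. For the two-photon modes we know of no result beyond the estimates of Ref. [1], although the crossed process, hydrogen decay to two photons, has been studied [5].

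In this paper we calculate the two-photon modes. We also treat the three-lepton modes with all electroweak-invariant operators present at once. Table I gives the resulting bounds. As in Ref. [1], a cascade through an on-shell meson is counted as a two-body decay and is excluded.

**Table I.** Lower bounds on $\tau/B$ in years. The two-photon cuts are given in Sect. V. The entries from Ref. [4] are the weakest of its non-cascade bounds for each channel.

| Mode | Ref. [1] | Ref. [4] | This work |
|---|---|---|---|
| $p\to e^+\gamma\gamma$ | $2\times10^{37}$ | – | $1.4\times10^{39}$ |
| $p\to\mu^+\gamma\gamma$ | $3\times10^{37}$ | – | $8\times10^{38}$ |
| $n\to\bar\nu\gamma\gamma$ | $10^{36}$ | – | $6\times10^{37}$ |
| $n\to\bar\nu_e e^+e^-$ | $10^{36}$ | $9.3\times10^{37}$ | $2.0\times10^{39}$ |
| $n\to\bar\nu_\mu e^+e^-$ | $10^{36}$ | $9.3\times10^{37}$ | $1.3\times10^{39}$ |
| $n\to\bar\nu_e\mu^+\mu^-$ | $10^{36}$ | $7.6\times10^{38}$ | $1.6\times10^{40}$ |
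| $n\to\bar\nu_\mu\mu^+\mu^-$ | $10^{36}$ | $7.6\times10^{38}$ | $1.1\times10^{40}$ |
| $n\to\bar\nu\mu^+e^-$ | $10^{44}$ | $9.0\times10^{46}$ | $4.3\times10^{47}$ |
| $n\to\bar\nu e^+\mu^-$ | $10^{44}$ | $9.0\times10^{46}$ | $6.4\times10^{47}$ |
| $p\to e^+\nu_e\bar\nu_e$ | $10^{45}$ | $7.3\times10^{47}$ | $3.5\times10^{48}$ |
| $p\to\mu^+\nu_\mu\bar\nu_\mu$ | $10^{45}$ | $5.1\times10^{47}$ | $2.3\times10^{48}$ |
| $p\to\ell^+\nu\bar\nu$, all neutrino types | $10^{45}$ | – | $3.5\times10^{46}$ |
| $n\to\bar\nu\bar\nu\nu$, all neutrino types | $10^{44}$ | – | $6.9\times10^{46}$ |

The paper is organized as follows. Section II sets up the effective Lagrangian. Section III treats decays with one real or virtual photon, Sect. IV the weak decays, and Sect. V the two-photon decays. Section VI gives our conclusions and the limitations of the calculation. The phase-space integrals are in Appendix A.

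## II. EFFECTIVE LAGRANGIAN

We use the operators of Ref. [1], which go back to Refs. [6]. With color and Lorentz contractions suppressed, they are

$$
\begin{aligned}
&{\cal O}_1=[u_Rd_R][u_R\ell_R],&&{\cal O}_2=[QQ][u_R\ell_R],\\
&{\cal O}_3=[u_Rd_R][QL_a],&&{\cal O}_4=[QQ][QL_a],\\
&{\cal O}_7=[u_Rd_R][d_R\nu_{s,R}],&&{\cal O}_8=[QQ][d_R\nu_{s,R}].
\end{aligned}\tag{1}
$$

Here $Q=(u,d)_L$, $\ell=e,\mu$, and $a=e,\mu,\tau$. The index $s$ labels any number of light electroweak-singlet neutrinos. All coefficients are arbitrary complex numbers. Operators containing $\tau_R$ are discussed at the end of Sect. IV.

We make the following approximations.

1. Amplitudes are evaluated at tree level in the chiral Lagrangian [7], supplemented by the nucleon anomalous magnetic moments and the $\pi^0\gamma\gamma$ and $\eta\gamma\gamma$ vertices.
2. Nucleons are free. Cabibbo mixing and the strange-quark part of the neutral current are neglected.
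3. Lepton masses other than $m_\tau$ are neglected, except in photon conversion to a lepton pair.

Let $N=(p,n)$ have mass $m$. Let $\Psi_a$ be the right-handed doublet field whose particles are $(\ell_a^+,\bar\nu_a)$, and let $\psi_\ell,\psi_s$ be the left-handed singlet antilepton fields. The terms in the baryon-number-violating chiral Lagrangian that contain no mesons are

$$
{\cal L}_{\rm mix}=m\Big[\sum_a\theta^D_a\,\bar\Psi_aN_L+\sum_\ell\theta^S_\ell\,\bar\psi_\ell p_R+\sum_s\theta^S_s\,\bar\psi_sn_R\Big]+{\rm h.c.}\tag{2}
$$

Each $\theta$ is a linear combination of two operator coefficients, weighted by nucleon-to-vacuum matrix elements. These matrix elements will cancel from all our bounds.

Chiral symmetry fixes the pion couplings. The coupling $\theta_j$ gives the standard $\pi^0$ rate [7]

$$
\Gamma_j=\frac{m^3(1+g_A)^2(1-r)^2}{128\pi F^2}|\theta_j|^2,\qquad r=\frac{m_{\pi^0}^2}{m^2}.\tag{3}
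$$

Different $j$ produce different lepton states and do not interfere. Hence

$$
\Gamma_{p\to\ell^+\pi^0}=\Gamma^D_\ell+\Gamma^S_\ell,\qquad
\Gamma_{n\to\bar\nu\pi^0}=\sum_a\Gamma^D_a+\sum_s\Gamma^S_s.\tag{4}
$$

The same $\Gamma^D_\ell$ occurs in both expressions, as required by $SU(2)_L$ and isospin [6]. Table II lists the experimental inputs.

**Table II.** Experimental 90% CL lower bounds on $\tau/B$ in years.

| Mode | $M=\pi^0$ | $M=\eta$ |
|---|---|---|
| $p\to e^+M$ | $2.4\times10^{34}$ [8] | $1.4\times10^{34}$ [9] |
| $p\to\mu^+M$ | $1.6\times10^{34}$ [8] | $7.3\times10^{33}$ [9] |
| $n\to\bar\nu M$ | $1.4\times10^{33}$ [10] | $1.58\times10^{32}$ [11] |

We use $F=92.2$ MeV, $g_A=1.275$, $\kappa_p=1.793$, $\kappa_n=-1.913$, and $s_W^2=0.231$.

The mixing (2) can be removed by a field rotation, a device familiar from $\mu$–$e$ transitions and neutron–dark-fermion mixing [12]. For a doublet, the rotation to first order in $\theta$ is

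$$
N_R\to N_R+\theta^*\Psi,\qquad\Psi\to\Psi-\theta N_R.\tag{5}
$$

It preserves the kinetic terms, and the change in $-m\bar NN$ cancels Eq. (2). For a singlet, the rotation involves $N_L$ instead of $N_R$.

The rotated fields have equal electric charges, so the minimal photon coupling stays diagonal. The magnetic-moment term produces the transition vertex

$$
\frac{e\kappa\theta}{2m}\,\not k\not\epsilon\,P,\tag{6}
$$

up to an overall phase. Here $\kappa$ is the anomalous moment of the parent nucleon, and $P=P_L$ for a doublet and $P_R$ for a singlet.

The weak isospin current couples to $N_L$ with strength $A=(1+g_A)/2$ and to $N_R$ with strength $1-A$. It couples to $\Psi$ with strength 1 and to the singlets with strength 0. The rotation therefore gives a transition current of strength $(1-A)-1=-A$ for a doublet and $+A$ for a singlet. Including the magnetic terms, each weak transition vertex has the form

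$$
\theta\,\bar u(q)\Big[c\,\gamma^\lambda-\frac{\mu}{m}\,i\sigma^{\lambda\rho}k_\rho\Big]u(p),\qquad k=p-q,\tag{7}
$$

with a chiral spinor $\bar u(q)$. The values of $c$ and $\mu$ are listed in Table III.

## III. THE DECAYS $p\to\ell^+\gamma$, $n\to\bar\nu\gamma$, AND $n\to\bar\nu\ell^+\ell^-$

We first recover the single-photon rate [2,3], which will normalize the later results. Summing over spins and polarizations gives $\sum|\bar u\not k\not\epsilon Pu|^2=2m^4$. Thus

$$
\Gamma_\gamma=\frac{\alpha\kappa^2m}{16}|\theta_j|^2=R_\gamma\Gamma_j,\qquad
R_\gamma=\frac{8\pi\alpha\kappa^2F^2}{m^2(1+g_A)^2(1-r)^2}.\tag{8}
$$

Numerically, $R_\gamma=1.147\times10^{-3}$ for the proton and $1.302\times10^{-3}$ for the neutron.

For a virtual photon with $k^2=xm^2$, the squared vertex (6) is proportional to $(1-x)(2+x)$. The two-body phase space supplies another factor $1-x$. With $\varepsilon=m_\ell^2/m^2$, conversion to a lepton pair gives

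$$
\begin{aligned}
\frac{\Gamma_{n\to\bar\nu\ell^+\ell^-}}{\Gamma_\gamma}
&=\frac{\alpha}{3\pi}\int_{4\varepsilon}^1\frac{dx}{x}(1-x)^2\Big(1+\frac x2\Big)\Big(1+\frac{2\varepsilon}{x}\Big)\sqrt{1-\frac{4\varepsilon}{x}}\\
&=\frac{\alpha}{3\pi}\Big[\ln\frac1\varepsilon-3+9\varepsilon+O(\varepsilon^2\ln\varepsilon)\Big].
\end{aligned}\tag{9}
$$

Weak contributions to these channels are negligible. The rates are $1.21\times10^{-5}\,\Gamma_j$ for $e^+e^-$ and $1.49\times10^{-6}\,\Gamma_j$ for $\mu^+\mu^-$.

For a final $\bar\nu_e$ or $\bar\nu_\mu$, Eq. (4) bounds $\Gamma_j$ by the corresponding *proton* limit. This gives the four dilepton entries of Table I. Their improvement over Ref. [4] comes from $SU(2)_L$ invariance. If the antineutrino type is unspecified, the bounds are $1.2\times10^{38}$ yr and $9\times10^{38}$ yr, close to those of Ref. [4].

For $p\to e^+e^+e^-$, identical-particle interference changes the constant 3 in Eq. (9) to $11/4$, as in dipole-mediated $\mu\to3e$ [13]. This provides a check. Set $m\theta=(0.01257\ {\rm GeV}^3)\,C$, as in Ref. [4]. For $p\to3e$, $n\to\bar\nu e^+e^-$, and $n\to\bar\nu\mu^+\mu^-$, our formulas give

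$$
\Gamma=(2.35,\ 2.62,\ 0.32)\times10^{-9}\,|C|^2\ {\rm GeV}^5,
$$

in agreement with the numerical integrations there. We obtain no improvement for the modes with three charged leptons.

## IV. THE DECAYS $n\to\bar\nu\ell^+\ell'^-$, $p\to\ell^+\nu\bar\nu$, AND $n\to\bar\nu\bar\nu\nu$

These decays arise when the current (7) is contracted with a leptonic current through

$$
{\cal L}_W=-2\sqrt2\,G_F\big[J^+\!\cdot J^-+(J^3-s_W^2J^{em})^2\big].\tag{10}
$$

Virtual-meson exchange vanishes for massless leptons, because the leptonic current is conserved.

From now on we set $m=1$ in amplitudes. We use massless spinors with $\not k=|k\rangle[k|+|k]\langle k|$ and $\langle ij\rangle[ji]=2k_i\cdot k_j$.

Consider a doublet coupling. Label the antilepton leaving the transition vertex by 1, the other antilepton by 2, and the lepton by 3. The leptonic current is $\not J=2(|2\rangle[3|+|3]\langle2|)$, so

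$$
{\cal M}=\langle1|\not J\,(c+\mu\not k)\,u=2\langle12\rangle\,[3|\,(c+\mu\not q_2)\,u.\tag{11}
$$

Let $s_{ij}=2q_i\cdot q_j$, so that $s_{12}+s_{13}+s_{23}=1$. Then

$$
\sum|{\cal M}|^2=4s_{12}\big[c^2(1-s_{12})+2c\mu\,s_{23}+\mu^2s_{23}(1-s_{13})\big].\tag{12}
$$

After division by 4, the three terms integrate over the Dalitz triangle to $c^2/12$, $c\mu/12$, and $\mu^2/30$. The case $c=1$, $\mu=0$ has the normalization of muon decay. Therefore

$$
\Gamma=K\,\frac{G_F^2m^5|\theta_j|^2}{192\pi^3}=KR_W\Gamma_j,\qquad
K=\Big(c+\frac\mu2\Big)^2+\frac{3\mu^2}{20},\tag{13}
$$

where

$$
R_W=\frac{2G_F^2m^2F^2}{3\pi^2(1+g_A)^2(1-r)^2}=1.39\times10^{-14}.\tag{14}
$$

For a singlet coupling, a parity reflection gives the same result with momenta 2 and 3 interchanged. Equation (13) thus holds in both cases.

**Table III.** Weak transition couplings, with $\kappa_V=\kappa_p-\kappa_n$. The $Z$ entries refer to one neutrino flavor.

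| Transition | $\mu$ | $c$, doublet | $K$ | $c$, singlet | $K$ |
|---|---|---|---|---|---|
| $W$ | $\kappa_V/4$ | $-A$ | 0.583 | $A$ | 2.691 |
| $Z$, proton | $\kappa_V/8-s_W^2\kappa_p/2$ | $-A/2$ | 0.204 | $A/2$ | 0.495 |
| $Z$, neutron | $-\kappa_V/8-s_W^2\kappa_n/2$ | $A/2$ | 0.209 | $-A/2$ | 0.485 |

Sometimes either antilepton can come from the transition vertex. There is then a second diagram, with couplings $(c',\mu')$ and with $1\leftrightarrow2$. Its fermion-exchange sign cancels the sign from $\langle21\rangle=-\langle12\rangle$. Using $[3|(\not q_1+\not q_2)u=[3|u$, the sum is

$$
{\cal M}=2\langle12\rangle[3|\big(C_++C_-(\not q_2-\not q_1)\big)u,\tag{15}
$$

$$
C_+=c+c'+\frac{\mu+\mu'}2,\qquad C_-=\frac{\mu-\mu'}2.
$$

The cross term in the square is odd under $1\leftrightarrow2$ and integrates to zero. Comparison with Eq. (13) at $c'=\mu'=0$ then fixes

$$
K=C_+^2+\tfrac35C_-^2,\tag{16}
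$$

with an additional factor $1/2$ if the antileptons are identical.

**The decays $n\to\bar\nu\ell^+\ell'^-$ with $\ell\ne\ell'$.** Lepton flavor conservation in Eq. (10) requires $\bar\nu=\bar\nu_{\ell'}$ and an operator of flavor $\ell$. Hence

$$
\Gamma=R_W\,(0.583\,\Gamma^D_\ell+2.691\,\Gamma^S_\ell)\le2.691\,R_W\,\Gamma_{p\to\ell^+\pi^0}.\tag{17}
$$

This bounds the experimentally observable mode without any assumption about neutrino flavor.

**The decays $p\to\ell^+\nu_\ell\bar\nu_\ell$.** For the doublet coupling, both $Z$ and $W$ exchange contribute. The antineutrino has $T_3=-1/2$, so Eq. (10) gives the $Z$ couplings of Table III a minus sign relative to the $W$ couplings. The same sign produces the familiar coupling $\tfrac12+s_W^2$ in $\nu_ee$ scattering.

We find $C_+=-0.234$ and $C_-=-0.591$, so $K=0.264$. The singlet coupling has only $Z$ exchange. Thus

$$
\Gamma=R_W\,(0.264\,\Gamma^D_\ell+0.495\,\Gamma^S_\ell)\le0.495\,R_W\,\Gamma_{p\to\ell^+\pi^0}.\tag{18}
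$$

With $\mu=0$, our pure $Z$-exchange rates agree with those of Ref. [4] to within 5%. The coefficient tabulated there for $p\to e^+\nu_e\bar\nu_e$ corresponds to constructive $W$–$Z$ interference, whereas we find destructive interference.

Equation (18) also bounds $p\to\ell^+\nu_a\bar\nu_a$ for $a\ne\ell$. For those channels, weak magnetism makes our bound about 1.6 times weaker than that of Ref. [4].

**Sums over neutrino types.** For $n\to\bar\nu\bar\nu\nu$, a doublet coupling gives two channels with distinct antineutrinos and one with identical antineutrinos. Their sum is $K=2(0.209)+0.401=0.819$. A singlet gives $K=3(0.485)\simeq1.454$. Therefore

$$
\Gamma_{n\to\bar\nu\bar\nu\nu}\le1.454\,R_W\,\Gamma_{n\to\bar\nu\pi^0}.\tag{19}
$$

Without singlet neutrinos, the lifetime bound rises to $1.2\times10^{47}$ yr.

For $p\to\ell^+\nu\bar\nu$, the couplings of flavor $\ell$ give $K=0.672$ (doublet) and $K=1.486$ (singlet). The other light doublet gives 0.583, and each singlet neutrino gives 2.691.

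For the third doublet, diagonalizing the $p$–$\tau^+$ mass matrix multiplies the shift of the right-handed $\tau^+$ field in Eq. (5) by $(1-m_\tau^2/m^2)^{-1}$. Then $c=1-A-(1-m_\tau^2/m^2)^{-1}=0.25$ and $K=0.64$. Taking the largest coefficient in each sum in Eq. (4), we obtain

$$
\Gamma_{p\to\ell^+\nu\bar\nu}\le R_W\big(2.691\,\Gamma_{n\to\bar\nu\pi^0}+1.486\,\Gamma_{p\to\ell^+\pi^0}\big).\tag{20}
$$

Inserting Table II in Eqs. (17)–(20) gives the last six rows of Table I. Each inequality is saturated by suitable singlet couplings, so these bounds are optimal given the $\pi^0$ limits and our approximations.

Equation (20) requires the absence of operators containing $\tau_R$. Such operators produce $p\to\ell^+\nu_\ell\bar\nu_\tau$ through a virtual $\tau$ without producing the modes in Eq. (4) at zeroth order in $G_F$ [14]. No other entry of Table I is affected by them at the order considered.

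## V. THE DECAYS $p\to\ell^+\gamma\gamma$ AND $n\to\bar\nu\gamma\gamma$

There are two classes of tree diagrams. In the Born diagrams, one photon leaves the vertex (6) and the other is radiated by the nucleon or the antilepton. In the meson diagrams, a virtual $\pi^0$ or $\eta$ converts into the two photons.

To remove the cascades, we exclude diphoton masses in the windows 85–185 MeV and 480–620 MeV.

Let $p=q+k_1+k_2$, and define

$$
b_i=2q\cdot k_i,\qquad t=2k_1\cdot k_2=1-b_1-b_2,\qquad x_1=1-b_2,\qquad x_2=1-b_1,\tag{21}
$$

so that $x_i=2p\cdot k_i$.

The proton rate has soft and collinear singularities, so a finite bound requires a resolution cut. For the proton only, we impose $b_1,b_2,t>y$. Our reference value $y=0.04$ requires every pair mass to exceed 188 MeV and admits photon energies down to 38 MeV.

### A. Born diagrams

It suffices to treat the doublet coupling, since the singlet case is its parity image. Let $Z_N=1$ for the proton and $Z_N=0$ for the neutron, and write $f_i=\not k_i\not\epsilon_i$.

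The vertex for emission from the nucleon is $Z_N\not\epsilon-(\kappa/2)f$. We choose $q\cdot\epsilon_i=0$ and use the Dirac equation. The amplitude is then $(e^2\kappa\theta/2)\,T$, where

$$
T=\langle q|\Big\{Z_N\Big[-\frac{2p\cdot\epsilon_2}{x_2}f_1-\frac{f_2f_1}{b_2}+\frac{f_1f_2}{x_2}\Big]
+\frac{\kappa}{2x_2}f_1(\not p-\not k_2+1)f_2\Big\}u+(1\leftrightarrow2).\tag{22}
$$

With $q$ as the reference momentum for both polarizations,

$$
f^-=\sqrt2\,|k\rangle\langle k|,\qquad f^+=\sqrt2\,|k][k|,
$$

$$
2p\cdot\epsilon_2^-=\sqrt2\,\frac{\langle21\rangle[1q]}{[2q]},\qquad
2p\cdot\epsilon_2^+=\sqrt2\,\frac{\langle q1\rangle[12]}{\langle2q\rangle}.
$$

Since $\langle q|f^+=0$, we have $T^{++}=0$. For two negative helicities, the first two terms of Eq. (22) combine through $b_1+x_2=1$. The nonzero amplitudes are

$$
T^{--}=2\langle12\rangle\big(X_1\langle q2\rangle\langle1|-X_2\langle q1\rangle\langle2|\big)u,\tag{23}
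$$

$$
T^{-+}=-\frac{2\langle q1\rangle^2[q2]}{x_2}\Big(\frac{Z_N[12]}{b_2}\langle1|+\frac\kappa2[2|\Big)u.\tag{24}
$$

Here

$$
X_1=\frac{Z_N}{x_2b_2}-\frac{Z_N+\kappa/2}{x_1},
$$

and $X_2$ and $T^{+-}$ follow from $1\leftrightarrow2$. Summing over the nucleon spin gives

$$
\tfrac14\sum|T^{--}|^2=t\,\big(x_1b_2X_1^2+x_2b_1X_2^2-2b_1b_2X_1X_2\big),\tag{25}
$$

$$
\tfrac14\sum|T^{-+}|^2=\frac{b_1^2}{x_2^2}\Big(\frac{Z_Nt\,x_1}{b_2}-Z_N\kappa t+\frac{\kappa^2x_2b_2}{4}\Big).\tag{26}
$$

The three-body phase space is $db_1db_2/(128\pi^3)$, and the identical photons supply a factor $1/2$. Adding the helicities and dividing by Eq. (8), we obtain

$$
\frac{1}{\Gamma_\gamma}\frac{d\Gamma_{\rm Born}}{db_1\,db_2}=\frac{\alpha}{4\pi}\Big[Z_N(W_0+\kappa W_1)+\kappa^2W_2\Big],\tag{27}
$$

where

$$
\begin{aligned}
W_0&=t\Big[\frac{1+b_1^2}{x_2^2b_2}+\frac{1+b_2^2}{x_1^2b_1}+\frac{x_1+x_2-4}{x_1x_2}-6\Big],\\
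W_1&=t\,(U-2),\\
W_2&=\frac14\Big[tU+\frac{b_1^2b_2}{x_2}+\frac{b_2^2b_1}{x_1}\Big],\\
U&=\frac3{x_1}+\frac3{x_2}-\frac2{x_1x_2}-4.
\end{aligned}\tag{28}
$$

There are three checks on this result.

- As $b_2\to0$, $W_0\to[1+(1-x_2)^2]/(x_2b_2)$, which is the QED splitting function.
- Terms linear in $\kappa$ and of order $1/E_\gamma$ cancel between Eqs. (25) and (26), as the Low–Burnett–Kroll theorem requires [15].
- $W_0$ agrees with the lowest-order dipole distribution for $b\to s\gamma\gamma$ [16], in which the parent has no anomalous moment.

The integrals are evaluated in Appendix A. For the neutron, the integral over all of phase space is finite:

$$
\frac{\Gamma_{\rm Born}}{\Gamma_\gamma}=\frac{\alpha\kappa_n^2}{16\pi}\Big(\frac{\pi^2}{3}-\frac{37}{12}\Big)=1.10\times10^{-4}.\tag{29}
$$

For the proton,

$$
\frac{\Gamma_{\rm Born}}{\Gamma_\gamma}=\frac{\alpha}{4\pi}I(y),\qquad I(0.04)=5.44.\tag{30}
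$$

Excluding the meson windows can only lower these rates. By Eq. (8), $\Gamma_{\rm Born}\le a_B\,\Gamma_{N\to\bar l\pi^0}$, where $\bar l$ denotes $\ell^+$ or $\bar\nu$ and

$$
a_B=3.62\times10^{-6}\ \ (p),\qquad a_B=1.43\times10^{-7}\ \ (n).\tag{31}
$$

### B. Meson diagrams

For a massless antilepton, the tree amplitude for $N\to\bar lM^*$ is a constant times $\bar uPu$, independent of the virtuality of $M$. The $M\gamma\gamma$ coupling is also constant, and it is fixed by the measured width $\Gamma_{M\to\gamma\gamma}$.

Define $\rho=m_M^2/m^2$ and $z=m_{\gamma\gamma}^2/m_M^2$. The square of the $M$-exchange amplitude contributes $a_M\Gamma_{N\to\bar lM}$, where

$$
a_M=\frac{\Gamma_{M\to\gamma\gamma}}{\pi m_M}J_M,\qquad
J_M=\frac1{(1-\rho)^2}\int dz\,\frac{z^2(1-\rho z)^2}{(z-1)^2}.\tag{32}
$$

The integral runs over $0<z<1/\rho$ with the window around $M$ removed. Further cuts can only reduce it.

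Appendix A gives $J_\pi=21.0$ and $J_\eta=4.9$. With $\Gamma_{\pi^0\to\gamma\gamma}=7.8$ eV and $\Gamma_{\eta\to\gamma\gamma}=515$ eV, for either nucleon,

$$
a_\pi\le3.9\times10^{-7},\qquad a_\eta\le1.5\times10^{-6}.\tag{33}
$$

### C. Bounds

The $\eta$ amplitude involves a different combination of operator coefficients from the other two amplitudes, so its relative phase is arbitrary. The square root of a rate is a norm on amplitudes, taken over the allowed phase space, spins, and flavors. The triangle inequality therefore gives, for all values of the coefficients,

$$
\sqrt{\Gamma_{N\to\bar l\gamma\gamma}}\le\big(\sqrt{a_B}+\sqrt{a_\pi}\big)\sqrt{\Gamma_{N\to\bar l\pi^0}}+\sqrt{a_\eta}\,\sqrt{\Gamma_{N\to\bar l\eta}}.\tag{34}
$$

In units of $10^{-20}\ {\rm yr}^{-1/2}$, the two terms on the right are bounded as follows.

| Mode | $\pi^0$ limit | $\eta$ limit |
|---|---|---|
| $p\to e^+\gamma\gamma$ | 1.63 | 1.04 |
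| $p\to\mu^+\gamma\gamma$ | 2.00 | 1.43 |
| $n\to\bar\nu\gamma\gamma$ | 2.68 | 9.74 |

These give the first three rows of Table I.

The proton bounds depend only mildly on the cut. For $y=0.01$ we have $I=17.8$, and the $p\to e^+\gamma\gamma$ bound becomes $7\times10^{38}$ yr. The neutron bound is controlled by the older limit on $n\to\bar\nu\eta$, so a new search for that mode could improve it considerably.

## VI. CONCLUSIONS

We have calculated the tree-level rates for $p\to\ell^+\gamma\gamma$ and $n\to\bar\nu\gamma\gamma$ and obtained lifetime bounds about 30 to 70 times stronger than the existing estimates. We have also obtained closed-form rates and optimal tree-level bounds for the weak three-lepton decays. Together with the electroweak relation between proton and neutron couplings, these results improve the best previous bounds on eight three-lepton channels. No single operator is assumed to dominate.

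The inequalities follow exactly from the approximations of Sect. II, but they are not theorems of QCD. Like the calculation in Ref. [4], they omit loops, form factors, and baryon resonances, and no small parameter controls these omissions at nucleon-decay energies. Changes by factors of a few are possible. Vector-meson tails may have a larger effect on the photon-mediated $\mu^+\mu^-$ channels. Corrections of order $m_\mu/m$ are also omitted. We propagate the experimental limits as inequalities and assign no confidence level to the results.

One omitted two-photon contribution is rescattering through $\pi^+\pi^-$. For a rough estimate, we multiply $\Gamma_{\ell^+\pi^+\pi^-}/\Gamma_{\ell^+\pi^0}\simeq0.13$ [17] by the measured ratio $\Gamma_{K_S\to\gamma\gamma}/\Gamma_{K_S\to\pi^+\pi^-}\simeq4\times10^{-6}$. Adding a term of this size to Eq. (34) would lower the two-photon bounds by about a quarter.

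All these modes remain worth searching for. A signal at a rate far above those allowed here would point to interactions beyond Eq. (1).

## APPENDIX A: PHASE-SPACE FORMULAS

Let $\langle\cdot\rangle$ denote integration with measure $db_1db_2$ over $b_1,b_2,t>y$. At fixed $x=x_2\in[2y,1-y]$, we have $b_2\in[y,x-y]$ and $t=x-b_2$. Define

$$
S=\tfrac12(1-3y)^2,\qquad L=\ln\frac{1-y}{2y}.
$$

Direct integration gives $\langle t\rangle=S/3$, $\langle t/x_i\rangle=S/2$, and

$$
V\equiv\Big\langle\frac{b_1^2b_2}{x_2}+\frac{b_2^2b_1}{x_1}\Big\rangle=\int_y^{1-2y}b^2(1-2y-b)\,db.\tag{A1}
$$

Using $t=x_1+x_2-1$,

$$
H\equiv\Big\langle\frac t{x_1x_2}\Big\rangle=2(1-3y-2yL)-L\ln\frac{1-y}{1+y}-{\rm Li}_2\frac{1-y}{1+y}+{\rm Li}_2\frac{2y}{1+y}.\tag{A2}
$$

The singular part of $W_0$ requires

$$
\begin{aligned}
G&\equiv\Big\langle\frac{t(1+b_1^2)}{x_2^2b_2}\Big\rangle
=\int_{2y}^{1-y}dx\,\frac{1+(1-x)^2}{x^2}\Big[x\ln\frac{x-y}{y}-x+2y\Big]\\
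&=\ln^2\frac{1-y}{y}+2\,{\rm Li}_2\frac y{1-y}-\frac{\pi^2}6-\frac32(1-2y)\ln\frac{1-2y}{y}\\
&\quad-(2+4y)L+(1-3y)\Big[\frac{13+3y}4+\frac2{1-y}\Big].
\end{aligned}\tag{A3}
$$

Inserting these results in Eq. (28) gives

$$
I(y)=2G-S-4H+\kappa_p(S-2H)+\frac{\kappa_p^2}4\Big(\frac53S-2H+V\Big).\tag{A4}
$$

At $y=0.04$, we have $S=0.3872$, $H=0.2786$, $V=0.0597$, and $G=3.5647$. Hence $I=5.628-0.305+0.119=5.44$.

At $y=0$, we have $S=1/2$, $H=2-\pi^2/6$, and $V=1/12$. Hence $4\langle W_2\rangle=\pi^2/3-37/12$, which gives Eq. (29).

For Eq. (32), set $w=z-1$. The integrand becomes $[(1-\rho)/w+1-2\rho-\rho w]^2$, with primitive

$$
-\frac{(1-\rho)^2}{w}+2(1-\rho)(1-2\rho)\ln|w|+(1-6\rho+6\rho^2)w-\rho(1-2\rho)w^2+\frac{\rho^2w^3}3.\tag{A5}
$$

For the $\pi^0$, $\rho=0.0206$, and the ranges $[-1,-0.603]$ and $[0.879,47.45]$ contribute 0.04 and 20.12. For the $\eta$, $\rho=0.340$, and the ranges $[-1,-0.232]$ and $[0.281,1.941]$ contribute 0.70 and 1.45. Division by $(1-\rho)^2$ gives the quoted values of $J_M$.
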